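\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\large\bf Identifiability and estimation of nonlinear causal effects\\ with confounders of unknown distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:} Non-Gaussianity can identify a linear causal effect without an instrumental variable. We determine what it identifies when the dose--response curve is an arbitrary continuous function and the distributions of the confounder and of both noise terms are unknown. For a scalar, light-tailed confounder that enters linearly, and under mild conditions on the treatment, we find the identified set exactly. It has at most four elements. The curve is unique once the direction of confounding is known, except in an explicit six-parameter family of generalized inverse Gaussian type. When the confounder happens to be Gaussian, the curve is unique even without this knowledge. No instrument, proxy or covariate is used, and the tail exponent cannot be improved. We then allow multiple treatments and additive confounding of any dimension and functional form, and give tail conditions under which the effect is point identified. A minimum distance estimator is consistent. For a binary treatment under bounded confounding of unknown form, it attains the minimax rate $\log\log n/\log n$.

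\vspace{9pt}
\noindent{\it Key words and phrases:} Dose--response curve, Identification, Multiple treatments, Non-Gaussianity, Unmeasured confounding.
\end{quotation}

\section{Introduction}

Many observational studies ask how an outcome responds to the dose of a treatment. If a common cause of the two is unmeasured, the regression curve is the sum of the causal curve and a confounding bias. When neither has a known shape, it is not obvious that data can separate them.

The usual remedy is to measure something else. An instrumental variable identifies a nonparametric response under a completeness condition (Newey and Powell, 2003), and a pair of proxies can do the same (Miao, Geng and Tchetgen Tchetgen, 2018). Both approaches rest on exclusion restrictions that are often hard to defend.

Non-Gaussianity offers another route, which goes back to Reiers\o l (1950). In linear models with independent non-Gaussian latent variables, the effect is identified up to finitely many values (Hoyer et al., 2008; Salehkaleybar et al., 2020). With one confounder, Lewbel, Schennach and Zhang (2024) obtain point identification from the sign of the confounding. Tramontano, Drton and Etesami (2024) allow general dependence among the errors, at the price of needing further observed variables. Shuai et al.\ (2023), whose work is our starting point, identify a linear effect from a non-Gaussian treatment, Gaussian confounders and a Gaussian covariate. They single out the Gaussianity of the confounders as the assumption that cannot be checked, and they list nonlinear outcome models as a direction for further work.

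Much less is known for nonlinear effects. Li, Shen and Pan (2024) identify curves of sublinear growth when the confounders and the noise terms are all Gaussian, and the nonlinear variant in Shuai et al.\ (2023) is of the same kind. Janzing et al.\ (2009), Schennach and Hu (2013) and Gassiat, Le Corff and Leh\'ericy (2022) allow unknown distributions, but in their models the observed regressor has no direct effect on the outcome. D'Haultf\oe uille and Maurel (2013) and Ben-Moshe and Genesove (2025) obtain identification from extreme values of the outcome, which an unknown additive noise term can mask. For multiple treatments, the factor model approach of Wang and Blei (2019) does not by itself give identification, and later results add auxiliary variables, null effects or a parametric outcome model (Kong, Yang and Wang, 2022; Miao et al., 2023).

In this paper, we solve the identification problem in the one-confounder model of Lewbel, Schennach and Zhang (2024), with the linear effect replaced by an arbitrary continuous curve and with a light-tailed confounder. We list every curve that is compatible with the observed distribution. Besides the true curve there are at most three. One is the familiar linear ambiguity. The other two arise only in a six-parameter family of distributions. To our knowledge, this is the first characterization of a nonparametric effect in this model. It shows that a Gaussian confounder is neither needed nor beyond the reach of data. We then treat multiple treatments with nonlinear, multivariate confounding, and study estimation.

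Two ingredients come from earlier work. Removing unknown noise through the zeros of entire transforms is an idea of Gassiat, Le Corff and Leh\'ericy (2022). Their argument needs transforms of order below two, which excludes Gaussian tails, whereas we handle every finite order. Our exceptional distributions are those whose independence is preserved by the discrete Korteweg--de Vries map of Croydon and Sasada (2020). Letac and Weso\l owski (2022) characterize the distributions when that map is given. In our problem the map is unknown as well.

Section~\ref{sec:frame} states the identification results, Section~\ref{sec:est} treats estimation, and Section~\ref{sec:con} discusses what remains open. All proofs are in the Appendix. The paper is theoretical and contains no numerical study.

\section{Framework}\label{sec:frame}

\subsection{Model and Identification}

We begin with a scalar treatment $A$, an outcome $Y$ and a scalar unmeasured confounder $U$. Covariates are optional. If there are any, the results apply within their strata. The model is
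\begin{equation}\label{model}
A=U+\varepsilon_A,\qquad Y=f(A)+\beta U+\varepsilon_Y,
\end{equation}
where $f$ is continuous, $U,\varepsilon_A,\varepsilon_Y$ are mutually independent, and $U$ and $\varepsilon_A$ are nondegenerate. The function $f$, the coefficient $\beta$ and all three distributions are unknown. The potential outcome at dose $a$ is $Y_a=f(a)+\beta U+\varepsilon_Y$, so the effect of moving from $a'$ to $a$ is $f(a)-f(a')$. We therefore regard curves that differ by a constant as equal.

Call a random variable $X$ \emph{light-tailed} if $E\exp(|X|^r)<\infty$ for some $r>1$. A model is \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(C1)] $U$ is light-tailed.
\item[(C2)] At least one of $U$ and $\varepsilon_A$ has a continuous, everywhere positive density.
\item[(C3)] $E\exp(\eta A)<\infty$ for some $\eta\neq0$.
\item[(C4)] $\varepsilon_A$ is not Gaussian.
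\end{itemize}
Condition (C1) covers all bounded and all sub-Gaussian confounders, whether discrete or continuous. Condition (C2) is an overlap condition that prevents $A$ from revealing $U$. Condition (C3) concerns one tail of an observed variable. Nothing is assumed about the distribution of $\varepsilon_Y$. The \emph{identified set} $\mathcal I$ consists of the curves of all admissible models that give the observed distribution of $(A,Y)$.

One family of distributions plays a special role. Suppose $U$ and $\varepsilon_A$ have densities proportional to
\begin{equation}\label{gig}
\exp(\lambda u-b_1e^{\omega u}-b_2e^{-\omega u})\quad\text{and}\quad
\exp(\lambda v-b_3e^{\omega v}-b_4e^{-\omega v}),
\end{equation}
with the same $\lambda\in\R$ and $\omega>0$, and with all $b_j\ge0$. Then $e^{\omega U}$ and $e^{\omega\varepsilon_A}$ are generalized inverse Gaussian, with gamma and inverse gamma as boundary cases. We call the pair $(U,\varepsilon_A)$ \emph{exceptional} if, in addition, $b_1,b_2>0$ and $b_1b_2\ne b_3b_4$. For such a pair, define
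\begin{equation}\label{centre}
m(a)=\frac1{2\omega}\log\frac{b_2+b_3e^{\omega a}}{b_1+b_4e^{-\omega a}}.
\end{equation}
This function is not affine.

\begin{thm}\label{thm1}
Suppose model \eqref{model} is admissible. If $\beta=0$, then $\mathcal I=\{f\}$. If $\beta\ne0$, then $\mathcal I$ consists of $f$ and exactly the following curves:
\begin{itemize}
\item[\rm(a)] $f(a)+\beta a$, if $U$ is not Gaussian and $\varepsilon_A$ is light-tailed;
\item[\rm(b)] $f(a)+2\beta m(a)$, if $(U,\varepsilon_A)$ is exceptional;
\item[\rm(c)] $f(a)+2\beta m(a)-\beta a$, if $(U,\varepsilon_A)$ is exceptional and $b_3b_4>0$.
\end{itemize}
Any admissible model with the observed distribution and with curve {\rm(a)} or {\rm(b)} has confounding coefficient $-\beta$. With curve {\rm(c)}, the coefficient is $\beta$.
\end{thm}

Curve (a) comes from exchanging the roles of $U$ and $\varepsilon_A$, and it already appears in linear models. Curve (b) has no linear counterpart. For an exceptional pair, the distribution of $U$ given $A=a$ is symmetric about $m(a)$, so reflecting $U$ about $m(A)$ cannot be detected. Curve (c) combines the two operations. The substance of the theorem is that nothing else can happen.

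Intuitively, $f$ only shifts the distribution of $Y$ given $A=a$. Changes in the shape of that distribution are due to the confounder alone. Independence of $U$ and $\varepsilon_A$ ties these changes so tightly to the confounding bias that the bias can be recovered from them.

\begin{corollary}\label{cor1}
In an admissible model, $f$ is point identified in each of the following cases:
\begin{itemize}
\item[\rm(i)] the sign of $\beta$ is known and $(U,\varepsilon_A)$ is not exceptional;
\item[\rm(ii)] $\varepsilon_A$ is not light-tailed and $(U,\varepsilon_A)$ is not exceptional;
\item[\rm(iii)] $U$ is Gaussian, whether or not the analyst knows this.
\end{itemize}
Moreover, if $\beta\neq0$, the distribution of $(A,Y)$ determines whether $U$ is Gaussian.
\end{corollary}

Case (iii) can be compared with Shuai et al.\ (2023). Their Gaussian covariate and confounders enter the treatment through a single Gaussian linear combination, which can serve as our $U$. The rest of their contribution to the outcome is independent of this combination and can be moved into $\varepsilon_Y$. Thus, if the outcome noise is independent and (C3) holds, the covariate need not be observed, the effect need not be linear, and Gaussianity need not be assumed. The independence of $\varepsilon_Y$ is a real cost, since their linear result needs only a conditional mean restriction.

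The proof gives two further facts. Without (C4), $f$ is still determined up to an affine function outside the exceptional family. Also, (C3) can be dropped unless the characteristic function of $A$ is $O(e^{-cs^2})$ for some $c>0$. The next two examples show that the exceptional family is a real obstruction and that the exponent in (C1) is sharp.

\begin{example}
Let $U$ have density proportional to $\exp(u-2\cosh u)$, and let $\varepsilon_A$ be the logarithm of a standard exponential variable. The pair is exceptional with $2m(a)=\log(1+e^a)$. The two outcome equations
\[
Y=U+\varepsilon_Y\qquad\text{and}\qquad Y=\log(1+e^A)-U+\varepsilon_Y
\]
give the same distribution of $(A,Y)$. The treatment has no effect in the first and a convex, increasing effect in the second. By Theorem~\ref{thm1}, there is no third admissible curve.
\end{example}

\begin{example}
Let $G_1,G_2$ be independent gamma variables with shape 2 and scale 1. Put $U=\log G_1$ and $\varepsilon_A=-\log G_2$. Conditions (C2)--(C4) hold, and $E\exp(|U|)<\infty$. The variable $S=\log(G_1+G_2)$ is independent of $A=\log(G_1/G_2)$, and $U=S-\log(1+e^{-A})$. Hence model \eqref{model} is indistinguishable from an unconfounded model with curve $f(a)-\beta\log(1+e^{-a})$. The pair is not exceptional, so Theorem~\ref{thm1} fails if $r=1$ is allowed in (C1).
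\end{example}

\subsection{Extensions}

We now let the confounder have any dimension and act through an unknown function. The treatment $A\in\R^p$ may be discrete or continuous, and its components may cause one another. Suppose
\begin{equation}\label{model2}
Y=f(A)+g(U)+\varepsilon_Y,
\end{equation}
where $f$ and $g$ are measurable and $\varepsilon_Y$ is independent of $(A,U)$. Given $U=u$, let $A$ have a positive density $\pi(a\mid u)$ with respect to a $\sigma$-finite measure on the treatment space. The strength of hidden selection between two doses is measured by the log odds
\[
L(a,a')=\log\{\pi(a\mid U)/\pi(a'\mid U)\}.
\]

\begin{thm}\label{thm2}
Under model \eqref{model2}, suppose one of the following holds:
\begin{itemize}
\item[\rm(i)] $g(U)$ is bounded;
\item[\rm(ii)] for some $c>0$ and some $r,r'>1$ with $1/r+1/r'=1$, we have $E\exp\{c|g(U)|^r\}<\infty$ and
\[
E[\exp\{k|L(a,a')|^{r'}\}\mid A=a]<\infty\quad\text{for all $k>0$ and almost all $(a,a')$.}
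\]
\end{itemize}
Then, for almost all $(a,a')$, the ratio $E(e^{itY}\mid A=a)/E(e^{itY}\mid A=a')$ extends from a neighborhood of $t=0$ to a meromorphic function $\Lambda_{a,a'}$ on $\C$, and
\[
f(a)-f(a')=\lim_{\theta\to\infty}\theta^{-1}\log\Lambda_{a,a'}(-i\theta).
\]
In particular, $f$ is identified almost everywhere.
\end{thm}

This is a form of identification at infinity, in the spirit of D'Haultf\oe uille and Maurel (2013). The difference is that the noise is canceled first and the tail of $g(U)$ is then reached by analytic continuation. The extremes of $Y$ itself may be dominated by $\varepsilon_Y$.
\begin{itemize}
\item Condition (i) puts no bound on the strength of selection. It holds for every confounder with finitely many values.
\item Condition (ii) trades the tail of the confounding term against the tail of the log odds. For $r=2$, it asks for a sub-Gaussian confounding term and for log odds that are lighter than Gaussian.
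\end{itemize}

\begin{corollary}\label{cor2}
In model \eqref{model2}, suppose $A_j=f_j(A_1,\ldots,A_{j-1})+h_j(U)+\varepsilon_j$ for $j=1,\ldots,p$. Let $g(U)$ and all $h_j(U)$ be sub-Gaussian. Let $(\varepsilon_1,\ldots,\varepsilon_p)$ be independent of $U$, with a continuous positive density $q$ such that, for each $w$,
\[
\log q(v+w)-\log q(v)=o(\|v\|)\quad\text{as }\|v\|\to\infty.
\]
Then $f$ is identified almost everywhere.
\end{corollary}

The condition on $q$ holds for independent Laplace, logistic or Student coordinates, and it fails for Gaussian ones. No factor structure and no null effects are required.

\begin{example}
Let $A$ be binary, let $U$ given $A=a$ be $N(ha,1)$ with $h\ne0$, and let $Y=U+\varepsilon_Y$. The treatment has no effect, yet the data agree with an unconfounded model with effect $h$. Here $L(1,0)$ equals $hU$ plus a constant, so the moment in (ii) with $r=2$ is finite for all $k<1/(2h^2)$. As $h$ can be arbitrarily small, no single value of $k$ suffices in (ii).
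\end{example}

\section{Estimation and Asymptotics}\label{sec:est}

For a scalar treatment, one estimator serves both models. Let $\Theta$ be a class of models that contains the true one, and let $\phi_\vartheta$ be the characteristic function of $(A,Y)$ under $\vartheta\in\Theta$. Let $\phi_n$ be the empirical characteristic function of $n$ independent observations. Write $\|\cdot\|$ for the $L^2$ norm under the standard Gaussian measure on $\R^2$. We choose a measurable $\hat\vartheta\in\Theta$ with
\[
\|\phi_{\hat\vartheta}-\phi_n\|^2\le\inf_{\vartheta\in\Theta}\|\phi_\vartheta-\phi_n\|^2+1/n,
\]
and report its curve $\hat f$.

For model \eqref{model}, normalize all curves by $f(0)=0$. We say that models converge if their curves converge locally uniformly, their coefficients converge and their three distributions converge weakly. For model \eqref{model2}, we consider the basic case of a binary treatment. Given $\Gamma>1$, let $\Theta_\Gamma$ be the class of models $Y=\alpha A+U+\varepsilon_Y$ with $\mathrm{pr}(A=1)=1/2$ and
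\[
|\alpha|\le1,\qquad |U|\le1,\qquad E|\varepsilon_Y|\le1,\qquad \Gamma^{-1}\le\frac{\pi(1\mid u)}{\pi(0\mid u)}\le\Gamma.
\]

\begin{thm}\label{thm3}
{\rm(i)} If $\Theta$ is a compact class of admissible models \eqref{model}, then for every $T>0$,
\[
\min_{h\in\mathcal I}\ \sup_{|a|\le T}|\hat f(a)-h(a)|\to0\quad\text{in probability.}
\]
{\rm(ii)} Let $\Theta=\Theta_\Gamma$ and $\hat\alpha=\hat f(1)-\hat f(0)$. There are constants $c,K>0$, depending only on $\Gamma$, such that for all large $n$,
\[
c\,\frac{\log\log n}{\log n}\le\inf_{\alpha^*}\sup_{\Theta_\Gamma}E|\alpha^*-\alpha|\le\sup_{\Theta_\Gamma}E|\hat\alpha-\alpha|\le K\,\frac{\log\log n}{\log n},
\]
where the infimum is over all estimators.
\end{thm}

In the cases of Corollary~\ref{cor1}, part (i) gives consistency for $f$, provided any known sign is imposed on $\Theta$. Part (ii) shows that a constant effect can be learned under any finite bound $\Gamma$ on hidden selection, but only slowly. The lower bound holds even when the noise is known to be standard Gaussian. The upper bound uses polynomial extrapolation, as in Meister (2007). The lower bound uses moment matching by Gauss quadrature, as in Wu and Yang (2020).

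\section{Conclusions and Future work}\label{sec:con}

With one light-tailed confounder entering linearly, an arbitrary continuous dose--response curve is determined up to an explicit list of at most four candidates. With additive confounding of any dimension and form, the curve is determined if the confounding term is bounded or if hidden selection is weak enough in the tails.

Several questions remain. First, we do not know the exceptional distributions for a confounder with exponential or heavier tails, nor whether (C3) can always be removed. Second, for several confounders or nonlinear confounding, we have sufficient conditions but no complete list. Third, Theorem~\ref{thm3} gives no rate in model \eqref{model}, whose additional structure may permit much faster estimation than in $\Theta_\Gamma$. Finally, both models assume that the effect is the same for all units and that the outcome noise is independent. Sensitivity to these assumptions deserves study before the results are applied.

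\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $K$ and $c$ are positive constants that may change from line to line, $\Phi_X(z)=E(e^{zX})$, and the Fourier transform of $h$ is $\int e^{isa}h(a)\,da$.

\subsection*{Proof of Theorem~\ref{thm1}}

Write $V=\varepsilon_A$. Consider a second admissible model, marked by tildes, with the same distribution of $(A,Y)$, and put $\Delta=f-\tilde f$. By (C2), $A$ has a positive density $p_A$. Define
\[
M_a(z)=E(e^{z\beta U}\mid A=a),\qquad \tilde M_a(z)=E(e^{z\tilde\beta\tilde U}\mid \tilde A=a).
\]
We use the following consequence of Hadamard's factorization theorem. If two nonzero entire functions of finite order have the same zeros, counted with multiplicity, then their ratio is the exponential of a polynomial, whose degree is at most the larger order.

The first lemma removes the outcome noise up to a polynomial factor. The second treats a nontrivial factor, and the third treats a trivial one. None of them uses (C4).

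\begin{lemma}\label{lem1}
There is a real polynomial $P$ with $P(0)=0$ such that, for almost all $a$ and all $z\in\C$,
\begin{equation}\label{A1}
\tilde M_a(z)=e^{P(z)+z\Delta(a)}M_a(z).
\end{equation}
Moreover, $\Delta(A)$ has all exponential moments, and for all $z\in\C$ and $s\in\R$,
\begin{equation}\label{A2}
\Phi_{\tilde U}(\tilde\beta z+is)\,\Phi_{\tilde V}(is)=e^{P(z)}E\exp[isA+z\{\beta U+\Delta(A)\}].
\end{equation}
\end{lemma}

\begin{proof}
By (C1), $E\{\exp(|U|^r)\mid A=a\}<\infty$ for almost all $a$. By Young's inequality, $M_a$ is then entire of finite order, and the same holds for $\tilde M_a$. Equating the two expressions for $E(e^{itY}\mid A=a)$ gives, for small real $t$,
\[
\frac{\tilde M_a(it)}{e^{it\Delta(a)}M_a(it)}=\frac{\Phi_{\varepsilon_Y}(it)}{\Phi_{\tilde\varepsilon_Y}(it)}.
\]
Hence, outside a null set of $a$, the meromorphic function $C(z)=e^{-z\Delta(a)}\tilde M_a(z)/M_a(z)$ does not depend on $a$.

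Suppose $C$ has a pole at $z_0$. Then $M_a(z_0)=0$ for almost all $a$, so for all real $s$,
\[
0=E(e^{z_0\beta U+isA})=\Phi_U(\beta z_0+is)\Phi_V(is).
\]
This is impossible, because $\Phi_V(is)\neq0$ for small $s$ and $\Phi_U$ is a nonzero entire function. The same argument for the second model shows that $C$ has no zero. Thus $C=e^P$ for a polynomial $P$. Since $C$ is positive on $\R$ and $C(0)=1$, we can take $P$ real with $P(0)=0$. This proves \eqref{A1}.

Integrating \eqref{A1} against $p_A$ for real $z$ shows that $\beta U+\Delta(A)$ has all exponential moments. By the Cauchy--Schwarz inequality, so does $\Delta(A)$. Integrating against $e^{isa}p_A(a)$ gives \eqref{A2}.
\end{proof}

Moving a constant between $\tilde f$ and $\tilde\varepsilon_Y$ shifts $\Delta$ and changes only the linear coefficient of $P$. We do this freely below.

\begin{lemma}\label{lem2}
If $P$ has degree at least two, then $\Delta$ is affine.
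\end{lemma}

\begin{proof}
\emph{Step 1: Gaussian decay.} Let $P(z)=\sum_{j\le n}p_jz^j$ with $p_n\ne0$ and $n\geq2$. Consider $\mathrm{Re}\,P(\theta+ix)$ as a polynomial in $x$, for real $\theta$. If $n$ is even, its leading term is $(-1)^{n/2}p_nx^n$. Exchanging the two models replaces $P$ by $-P$, so we may assume this coefficient is negative. If $n$ is odd, there is no term in $x^n$, and the coefficient of $x^{n-1}$ is $(-1)^{(n-1)/2}(np_n\theta+p_{n-1})$, which is negative for a suitable $\theta$. In both cases there is a $\theta$ with $\mathrm{Re}\,P(\theta+ix)\le K-cx^2$. By \eqref{A2},
\[
|\Phi_{\tilde U}\{\tilde\beta\theta+i(\tilde\beta x+s)\}\,\Phi_{\tilde V}(is)|\le Ke^{-cx^2}\qquad(s,x\in\R).
\]
Taking $s=0$ shows that $\tilde\beta\neq0$. Taking $x=-s/\tilde\beta$ then gives
\begin{equation}\label{A3}
|\Phi_A(is)|\le|\Phi_{\tilde V}(is)|\le Ke^{-cs^2}.
\end{equation}

\emph{Step 2: analytic continuation in the dose.} Fix a real $t$, and put $H_t(a)=p_A(a)M_a(it)$ and $\tilde H_t(a)=p_A(a)\tilde M_a(it)$. As in Lemma~\ref{lem1}, neither function vanishes almost everywhere. The Fourier transform of $\tilde H_t$ is $\Phi_{\tilde U}\{i(s+\tilde\beta t)\}\Phi_{\tilde V}(is)$, which has Gaussian decay by \eqref{A3}. By Fourier inversion, $\tilde H_t$ agrees almost everywhere with an entire function of order at most two.

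We show that the same is true of $H_t$. Take $\eta>0$ in (C3), the other sign being symmetric. Then $\Phi_U$ and $\Phi_V$ are bounded and continuous on the strip $0\le\mathrm{Re}\,z\le\eta$, and holomorphic inside it. Any such function $\Phi$ satisfies the Poisson inequality
\[
\log|\Phi(\eta/2+iy)|\le\int\frac{\log|\Phi(ix)|+\log|\Phi(\eta+ix)|}{2\eta\cosh\{\pi(y-x)/\eta\}}\,dx.
\]
Apply it to $\Phi_U$ at $y=s+\beta t$ and to $\Phi_V$ at $y=s$. The terms $\log|\Phi(\eta+ix)|$ are bounded above. The terms $\log|\Phi(ix)|$ are nonpositive, so we may keep only their integrals over $[s-1,s+1]$. On that interval both kernels exceed a positive constant that depends on $t$ but not on $s$. Adding the two inequalities and using $\Phi_U\Phi_V=\Phi_A$ and \eqref{A3}, we obtain
\[
\log|\Phi_U\{\eta/2+i(s+\beta t)\}\,\Phi_V(\eta/2+is)|\le K+c\int_{s-1}^{s+1}\log|\Phi_A(ix)|\,dx\le K-cs^2.
\]
The product on the left is the Fourier transform of $e^{\eta a/2}H_t(a)$. Hence $H_t$ also agrees almost everywhere with an entire function of order at most two.

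\emph{Step 3: conclusion.} By \eqref{A1} and continuity, $e^{it\Delta}$ is the restriction to $\R$ of the meromorphic function $Q_t=e^{-P(it)}\tilde H_t/H_t$. Thus $\Delta$ is real analytic, and $Q_t'/Q_t=it\Delta'=tQ_1'/Q_1$ on $\R$. The outer equality extends to $\C$. Logarithmic derivatives have integer residues, so an irrational $t$ shows that $Q_1$ has no zeros or poles. By Hadamard's theorem, $\Delta$ is a polynomial.

Suppose its degree is at least two. Then $E\exp(kA^2)<\infty$ for all $k$, by Lemma~\ref{lem1}. Let $\zeta$ be standard Gaussian and independent of $A$. Since $(a-A)^2\ge a^2/2-A^2$, the density of $A+\sigma\zeta$ is $O\{e^{-a^2/(4\sigma^2)}\}$ for every $\sigma>0$. Its Fourier transform is $O(e^{-cs^2})$, with $c$ as in \eqref{A3}. Hardy's (1933) theorem states that a nonzero function that is $O(e^{-c_1a^2})$, with Fourier transform $O(e^{-c_2s^2})$, has $c_1c_2\le1/4$. Taking $\sigma^2<c$ gives a contradiction.
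\end{proof}

\begin{lemma}\label{lem3}
Let $(U,V)$ and $(\tilde U,\tilde V)$ be pairs of independent variables, each satisfying {\rm(C2)}, and put $A=U+V$. Suppose $(\tilde U+\tilde V,\tilde U)$ has the same distribution as $(A,kU+\delta(A))$, where $k\ne0$ and $\delta$ is continuous and not affine. Then $(U,V)$ has densities of the form \eqref{gig}. So does $(\tilde U,\tilde V)$, with $\tilde\omega=\omega/|k|$.
\end{lemma}

\begin{proof}
Exchanging $U$ with $V$, or $\tilde U$ with $\tilde V$, changes the sign of $k$ and changes $\delta$ only by a sign and a linear function. We may therefore assume that $V$ and $\tilde V$ have continuous positive densities $G$ and $\tilde G$.

\emph{Step 1: a functional equation.} Let $\mu$ and $\tilde\mu$ be the distributions of $U$ and $\tilde U$. For each continuous $\psi$ with compact support,
\[
\int\psi\{ku+\delta(a)\}G(a-u)\,\mu(du)=\int\psi(w)\tilde G(a-w)\,\tilde\mu(dw)
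\]
for almost all $a$, and hence for all $a$ by continuity. So the distribution of $kU+\delta(a)$ has the same null sets as $\tilde\mu$, for every $a$. The differences $\delta(a)-\delta(a')$ fill an interval around zero. It follows that all translates of $\tilde\mu$ have the same null sets. These are then the null sets of $\tilde\mu*N(0,1)$, that is, the Lebesgue null sets. Thus $U$ and $\tilde U$ have positive densities $F$ and $\tilde F$.

Put $\kappa=1/k$, $d=\delta/k$ and
\[
\ell_1(x)=\log F(x),\quad \ell_2(x)=\log G(-x),\quad \ell_3(x)=\log\{|k|\tilde F(kx)\},\quad \ell_4(x)=\log\tilde G(-kx).
\]
Then, for every $a$ and almost every $u$,
\begin{equation}\label{A4}
\ell_1(u)+\ell_2(u-a)=\ell_3\{u+d(a)\}+\ell_4\{u+d(a)-\kappa a\}.
\end{equation}

\emph{Step 2: regularity.} Let $J$ be a compact interval on which $d$ is not constant. The functions $\ell_2$ and $\ell_4$ are continuous. So for each bounded interval $B$, we have $|\ell_3(u+h)-\ell_1(u)|\le K_B$ for every $h\in d(J)$ and almost every $u\in B$. By Fubini's theorem, $\ell_3$ is essentially bounded on the interval $u+d(J)$ for almost every $u$. Hence $\ell_3$ is locally essentially bounded, and so is $\ell_1$. For any smooth $\chi$ with compact support, the smooth functions $\ell_j^\chi=\ell_j*\chi$ therefore satisfy \eqref{A4} for all $(u,a)$.

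Fix $a_0$. The function $\ell_1(u)+\ell_2(u-a_0)$ is not almost everywhere constant, because $\{F(u)G(a_0-u)\}^{1/2}$ is positive and integrable. So for some $\chi$ and some $u$, the left side of the smoothed equation has a nonzero derivative in $u$ at $a=a_0$. This derivative equals the derivative of the right side with respect to the value $d(a)$. By the implicit function theorem and the continuity of $d$, the function $d$ is infinitely differentiable near $a_0$. As $a_0$ was arbitrary, $d$ is infinitely differentiable on $\R$.

\emph{Step 3: the $\ell_j$ are exponential polynomials.} Write $(d_1,d_2,d_3,d_4)=(0,-a,d,d-\kappa a)$. Since $d$ is not affine, $d'$ takes infinitely many values. Choose $a_0$ at which the four slopes $d_j'(a_0)$ are distinct. Differentiate the smoothed equation $l$ times in $a$ at $a_0$, for $l=0,1,2,3$. With $D=\partial/\partial u$, this gives
\[
\sum_{j=1}^4B_{lj}(D)g_j=0,\qquad g_j(u)=\pm\ell_j^\chi\{u+d_j(a_0)\}.
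\]
Here $B_{lj}$ is a polynomial of degree at most $l$ that does not depend on $\chi$, and its coefficient of $D^l$ is $d_j'(a_0)^l$. In the determinant $B=\det(B_{lj})$, the coefficient of $D^6$ is a nonzero Vandermonde determinant. Multiplying by the adjugate matrix gives $B(D)g_j=0$ for each $j$. Since $\chi$ is arbitrary, $B(D)\ell_j=0$ in the sense of distributions. So each $\ell_j$ is almost everywhere a finite sum of terms $R(x)e^{\omega x}$, with $R$ a polynomial and $\omega\in\C$.

Terms with different frequencies $\omega$ are linearly independent. For each frequency that occurs, the corresponding polynomials $R_1,\ldots,R_4$ therefore satisfy, for all $(u,a)$,
\begin{equation}\label{A5}
R_1(u)+e^{-\omega a}R_2(u-a)=e^{\omega d}\{R_3(u+d)+e^{-\omega\kappa a}R_4(u+d-\kappa a)\},
\end{equation}
where $d=d(a)$. Let $n$ be their largest degree, and let $c_j$ be the coefficient of $x^n$ in $R_j$.

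\emph{Step 4: nonzero frequencies.} If $\omega\ne0$, the coefficient of $u^n$ in \eqref{A5} gives
\[
c_1+c_2e^{-\omega a}=e^{\omega d}(c_3+c_4e^{-\omega\kappa a}).
\]
Neither side vanishes identically, since otherwise all $c_j$ would be zero. So $e^{\omega d}$ is the restriction of the meromorphic function $Q(a)=(c_1+c_2e^{-\omega a})/(c_3+c_4e^{-\omega\kappa a})$. If $Q$ had no zero or pole, Hadamard's theorem would make $d$ affine. Its zeros and poles are simple. Hence $d'=Q'/(\omega Q)$ extends to a meromorphic function that has at least one pole, and all its residues are $\pm1/\omega$.

This has two consequences. First, every nonzero frequency equals $\omega$ or $-\omega$. Second, $d$ has no meromorphic extension to $\C$, because the derivative of a meromorphic function has zero residues. If $n\ge1$, the coefficient of $u^{n-1}$ in \eqref{A5} expresses $n\,d(a)Q(a)(c_3+c_4e^{-\omega\kappa a})$ as a meromorphic function of $a$, which would give such an extension. So $n=0$.

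\emph{Step 5: the zero frequency.} Here the $R_j$ are real. Suppose $n\geq1$. The coefficient of $u^n$ gives $c_1+c_2=c_3+c_4$. The coefficient of $u^{n-1}$ shows that $(c_3+c_4)d+(c_2-\kappa c_4)a$ is constant. As $d$ is not affine,
\[
c_3=-c_4,\qquad c_1=-c_2,\qquad c_2=\kappa c_4\neq0.
\]
If $n\ge2$, the terms in $d^2$ cancel in the coefficient of $u^{n-2}$. What remains says that $\{n(n-1)\kappa c_4a+c_0\}d(a)$ is a polynomial in $a$ of degree at most two, for some real $c_0$. That polynomial vanishes at the real root of the linear factor, so $d$ is affine, a contradiction. Hence $n\le1$. The linear terms of $\ell_1$ and $\ell_2$ are opposite, and so are those of $\ell_3$ and $\ell_4$.

Finally, the set of frequencies is closed under complex conjugation, so a nonzero frequency is real or purely imaginary. Without a real nonzero frequency, $\ell_1$ would be a linear function plus a bounded one, and $F$ would not be integrable. So we can take $\omega>0$. All four densities now have the stated form, and integrability makes the coefficients $b_j$ and $\tilde b_j$ nonnegative.
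\end{proof}

We now prove the theorem in three parts.

\medskip\noindent\emph{Part 1: $\Delta$ is not affine.} By Lemma~\ref{lem2}, we may take $P=0$. By \eqref{A2}, $(\tilde A,\tilde\beta\tilde U)$ has the same distribution as $(A,\beta U+\Delta(A))$. The variable $\Delta(A)$ is nondegenerate. So if $\beta$ or $\tilde\beta$ were zero, the other would be nonzero, and the confounder in that other model would be a function of the treatment. This is impossible. By (C2), the distribution of $U$ given $A=a$ has the same null sets as that of $U$ or of $a-V$, both of which are nondegenerate, and likewise in the second model. Hence $\beta\tilde\beta\ne0$, and Lemma~\ref{lem3} applies with $k=\beta/\tilde\beta$ and $\delta=\Delta/\tilde\beta$.

By (C1), $b_1,b_2,\tilde b_1,\tilde b_2>0$. Integrability gives $b_3+b_4>0$. With $m$ as in \eqref{centre}, the density of $U$ given $A=a$ is proportional to
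\begin{equation}\label{A6}
\exp[-2\rho(a)\cosh\{\omega(u-m(a))\}],\qquad \rho(a)^2=(b_1+b_4e^{-\omega a})(b_2+b_3e^{\omega a}).
\end{equation}
The same formula holds in the second model. Given $A=a$, the variable $\tilde U$ is distributed as $kU+\delta(a)$, and $\tilde\omega=\omega/|k|$. Therefore
\[
\tilde\rho=\rho,\qquad \Delta=\tilde\beta\tilde m-\beta m.
\]
Now $\rho^2$ is a nonconstant linear combination of $1$ and $e^{\pm\omega a}$, and $\tilde\rho^2$ is a linear combination of $1$ and $e^{\pm\tilde\omega a}$. So $\tilde\omega=\omega$, which means $\tilde\beta=\pm\beta$. With $x=e^{\omega a}$,
\[
(b_1x+b_4)(b_3x+b_2)=(\tilde b_1x+\tilde b_4)(\tilde b_3x+\tilde b_2),\qquad e^{2\omega m}=\frac{x(b_3x+b_2)}{b_1x+b_4}.
\]
There are two possibilities. If $\tilde b_1x+\tilde b_4$ is proportional to $b_1x+b_4$, then $\tilde m=m$ up to a constant. Otherwise it is proportional to $b_3x+b_2$, and $\tilde b_3x+\tilde b_2$ is proportional to $b_1x+b_4$. In that case $b_3b_4>0$, and $\tilde m(a)=a-m(a)$ up to a constant.

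Since $\Delta$ is not affine, neither is $m$. Hence $b_1b_2\ne b_3b_4$, and the pair is exceptional. Of the four choices of $(\tilde\beta,\tilde m)$, only two make $\Delta$ nonaffine. The choice $(-\beta,m)$ gives curve (b), and the choice $(\beta,a-m)$ gives curve (c).

\medskip\noindent\emph{Part 2: $\Delta$ is affine and not constant.} We may take $\Delta(a)=\gamma a$ with $\gamma\ne0$. Write $\psi_X(s)=\log\Phi_X(is)$ near zero. By \eqref{A2},
\begin{equation}\label{A7}
\psi_{\tilde U}(s+\tilde\beta t)+\psi_{\tilde V}(s)-\psi_U\{s+(\beta+\gamma)t\}-\psi_V(s+\gamma t)=P(it).
\end{equation}
We use three classical facts (Kagan, Linnik and Rao, 1973). If a sum of continuous functions $\psi_j(s+\gamma_jt)$ with distinct slopes $\gamma_j$ is a polynomial near the origin, then each $\psi_j$ is a polynomial near zero. If $\psi_X$ is a polynomial near zero, then $X$ is Gaussian or degenerate (Marcinkiewicz). Independent summands of a Gaussian variable are Gaussian or degenerate (Cram\'er).

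If $\beta=0$, merge the two terms of the first model into $\psi_A$. Do the same for the second model if $\tilde\beta=0$. By (C4), the first model's term with slope $\gamma$ is not a polynomial, so it must share its slope with a term of the second model. Thus $\gamma\in\{0,\tilde\beta\}$. Likewise, the second model's term with slope $0$ forces $0\in\{\gamma,\beta+\gamma\}$. Hence $\gamma=\tilde\beta=-\beta\neq0$, and $\tilde f$ is curve (a).

Equation \eqref{A2} now reads
\[
\Phi_{\tilde U}(is-\beta z)\Phi_{\tilde V}(is)=e^{P(z)}\Phi_U(is)\Phi_V(is-\beta z).
\]
Taking $s=0$ and real $z$ shows that $\log\Phi_V$ has at most polynomial growth on $\R$. By Chernoff's bound, $V$ is light-tailed. Taking $z=is/\beta$ gives $\Phi_{\tilde V}(is)=e^{P(is/\beta)}\Phi_U(is)$. If $U$ were Gaussian, then $\tilde V$ would be Gaussian by Marcinkiewicz's theorem, contrary to (C4).

\medskip\noindent\emph{Part 3: the listed curves occur.} We can write $Y=\{f(A)+\beta A\}-\beta V+\varepsilon_Y$. Under the conditions in (a), this is an admissible model with confounder $V$ and treatment noise $U$. For an exceptional pair, put $U'=2m(A)-U$. By the symmetry of \eqref{A6}, $(A,U')$ has the same distribution as $(A,U)$. So $U'$, $A-U'$ and $\varepsilon_Y$ are independent, and
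\[
Y=\{f(A)+2\beta m(A)\}-\beta U'+\varepsilon_Y
\]
is an admissible model with curve (b). If $b_3b_4>0$, then $A-U'$ is light-tailed, and exchanging it with $U'$ gives curve (c). \qed

\subsection*{Proof of Corollary~\ref{cor1}}

Cases (i)--(iii) follow from the list in Theorem~\ref{thm1}. For the last claim, suppose $U$ is Gaussian and $\beta\ne0$. In any equivalent admissible model $\Delta$ is constant, so \eqref{A7} holds with $\gamma=0$. Differentiating it first in $t$ and then in $s$ gives $\tilde\beta\psi_{\tilde U}''(s+\tilde\beta t)=-\beta\,\mathrm{var}(U)\neq0$. So $\tilde\beta\ne0$ and $\tilde U$ is Gaussian. Conversely, suppose $\beta\ne0$ and some equivalent admissible model has $\tilde U$ Gaussian. Then $\Delta$ is again constant, and the same differentiation shows that $\psi_U''$ is constant. \qed

\subsection*{Proof of Theorem~\ref{thm2} and Corollary~\ref{cor2}}

Put $W=g(U)$ and $M_a(z)=E(e^{zW}\mid A=a)$, which is entire for almost all $a$. Near $t=0$ the characteristic function of $\varepsilon_Y$ cancels, so
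\[
\Lambda_{a,a'}(t)=e^{it\{f(a)-f(a')\}}M_a(it)/M_{a'}(it).
\]
It remains to show that $\log\{M_a(\theta)/M_{a'}(\theta)\}=o(\theta)$ as $\theta\to\infty$. By Bayes' rule, the distribution of $U$ given $A=a$ has density $Ke^{L}$ with respect to its distribution given $A=a'$, where $L=L(a,a')$.

Under (i), $\theta^{-1}\log M_a(\theta)$ tends to the essential supremum of $W$ given $A=a$. This limit is the same for $a$ and $a'$.

Under (ii), fix $\epsilon>0$. Split the expectation according to whether $L\le\epsilon\theta$, and use the Cauchy--Schwarz inequality:
\[
M_a(\theta)\le Ke^{\epsilon\theta}M_{a'}(\theta)+\{M_a(2\theta)\,\mathrm{pr}(L>\epsilon\theta\mid A=a)\}^{1/2}.
\]
For $\theta\ge1$, Young's inequality gives $M_a(2\theta)\le\exp(K\theta^{r'})$. By Markov's inequality, the probability is $O\{\exp(-k\epsilon^{r'}\theta^{r'})\}$ for every $k$. So the last term is $O\{\exp(-\theta^{r'})\}$. This is negligible, because $M_{a'}(\theta)\ge e^{-K\theta}$ by Jensen's inequality. Hence $\limsup\theta^{-1}\log\{M_a(\theta)/M_{a'}(\theta)\}\le\epsilon$. Letting $\epsilon\to0$ and exchanging $a$ and $a'$ proves the theorem.

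In Corollary~\ref{cor2}, $\pi(a\mid u)=q\{T(a)-h(u)\}$, where $T_j(a)=a_j-f_j(a_1,\ldots,a_{j-1})$. The condition on $q$ gives $|L(a,a')|\le\epsilon\|h(U)\|+K_{\epsilon,a,a'}$ for every $\epsilon>0$. Also, $E[\exp\{c\|h(U)\|^2\}\mid A=a]$ is finite for some $c>0$ and almost all $a$. So (ii) holds with $r=r'=2$. \qed

\subsection*{Proof of Theorem~\ref{thm3}}

Let $\phi$ be the true characteristic function. Since $E\|\phi_n-\phi\|^2\le1/n$, the triangle inequality gives
\begin{equation}\label{A8}
E\|\phi_{\hat\vartheta}-\phi\|^2\le10/n.
\end{equation}

\emph{Part (i).} The map $\vartheta\mapsto\phi_\vartheta$ is continuous in $\|\cdot\|$. By compactness, $\|\phi_\vartheta-\phi\|$ is bounded away from zero outside any neighborhood of $\{\vartheta\in\Theta:\phi_\vartheta=\phi\}$. The curves of the models in this set belong to $\mathcal I$. The claim follows from \eqref{A8}.

\emph{Part (ii), upper bound.} By \eqref{A8}, we have $\|\phi_{\hat\vartheta}-\phi\|\le n^{-1/4}$ outside an event of probability at most $10n^{-1/2}$. On that event, $|\hat\alpha-\alpha|\le2$. From now on we work on its complement.

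Let $\phi_a$ be the characteristic function of $Y$ given $A=a$, let $M_a(z)=E(e^{zU}\mid A=a)$, and mark the fitted versions by hats. Write $|\cdot|_2$ for the norm of $L^2[-1/2,1/2]$. Since $\phi(s,t)=\{\phi_0(t)+e^{is}\phi_1(t)\}/2$, we have $|\hat\phi_a-\phi_a|_2\le Kn^{-1/4}$ for $a=0,1$. Define
\[
H(z)=e^{\alpha z}M_1(z)\hat M_0(z)-e^{\hat\alpha z}\hat M_1(z)M_0(z).
\]
The product of $H(it)$ and the two noise characteristic functions is $\phi_1\hat\phi_0-\hat\phi_1\phi_0$. For $|t|\le1/2$, both noise characteristic functions have modulus at least $1/2$. Hence $|H(i\,\cdot)|_2\le Kn^{-1/4}$.

Each term of $H$ is the moment generating function of a variable bounded by 3. So the Taylor polynomial $H_N$ of degree $N-1$ satisfies $|H(z)-H_N(z)|\le4(3e|z|/N)^N$ for $|z|\le N/(6e)$. Expansion in Legendre polynomials gives $|H_N(\theta)|\le(K\theta)^N|H_N(i\,\cdot)|_2$ for $\theta\ge1$. Together these bounds give
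\[
|H(\theta)|\le(K\theta)^Nn^{-1/4}+(K\theta/N)^N\qquad\{1\le\theta\le N/(6e)\}.
\]
Take $N=\lfloor\log n/(8\log\log n)\rfloor$ and $\theta=\epsilon N$, with $\epsilon$ a small constant. For large $n$, we get $|H(\theta)|\le2e^{-2N}$, while both terms of $H(\theta)$ are at least $e^{-3\theta}\ge e^{-N}$. Their ratio therefore lies in $[1/2,2]$. The ratios $M_1(\theta)/M_0(\theta)$ and $\hat M_1(\theta)/\hat M_0(\theta)$ lie in $[\Gamma^{-1},\Gamma]$. Hence $\theta|\hat\alpha-\alpha|\le\log(2\Gamma^2)$, which proves the upper bound.

\emph{Part (ii), lower bound.} Let $\zeta$ be standard Gaussian with density $\varphi$, and let $\mathrm{He}_j(x)=E(x+i\zeta)^j$ be the Hermite polynomials. Let $\nu$ be the $N$-point Gauss--Hermite quadrature measure. It is a probability measure on $[-2\sqrt N,2\sqrt N]$ that shares its first $2N-1$ moments with $\zeta$. Define $c$ by $e^{3c}=2-\Gamma^{-1}$, and put
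\[
h=c/\sqrt N,\qquad \tau(x)=\sum_{j<N}h^j\mathrm{He}_j(x)/j!.
\]
On the support of $\nu$, we have $|\mathrm{He}_j|\le(3\sqrt N)^j$ for $j<N$. So $|\tau-1|\le1-\Gamma^{-1}$, and $\Gamma^{-1}\le\tau\le\Gamma$ there. For any polynomial $R$ of degree below $N$, Gaussian integration by parts gives
\[
\int R\tau\,d\nu=E\{R(\zeta)\tau(\zeta)\}=\sum_{j<N}\frac{h^j}{j!}E\{R^{(j)}(\zeta)\}=E\{R(\zeta+h)\}=\int R(x+h)\,\nu(dx).
\]
In particular, $\tau\nu$ is a probability measure.

Consider two models with $\varepsilon_Y\sim N(0,1)$. In the first, $\alpha=0$, and $3\sqrt N\,U$ has distribution $\nu$ given $A=0$ and $\tau\nu$ given $A=1$. In the second, $\alpha=c/(3N)$, and $3\sqrt N\,U$ has distribution $\nu$ in both groups. Both models belong to $\Theta_\Gamma$, and they agree given $A=0$. Given $A=1$, the two distributions of $\alpha+U$ are supported in $[-1,1]$ and share their first $N-1$ moments.

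We have $\varphi(y-x)=\varphi(y)\sum_jx^j\mathrm{He}_j(y)/j!$ and $E|\mathrm{He}_j(\zeta)|\le(j!)^{1/2}$. So the two densities of $Y$ given $A=1$ differ in $L^1$ by at most $2\sum_{j\ge N}(j!)^{-1/2}$. For $N=\lceil4\log n/\log\log n\rceil$, this is $n^{-2+o(1)}$. The total variation distance between the two samples therefore tends to zero. Le Cam's two-point bound shows that the minimax risk is at least a constant multiple of $1/N$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ben-Moshe, D. and Genesove, D. (2025). Assignment at the frontier: Identifying the frontier structural function and bounding mean deviations. arXiv:2504.19832.

Croydon, D. A. and Sasada, M. (2020). Detailed balance and invariant measures for discrete KdV- and Toda-type systems. arXiv:2007.06203.

D'Haultf\oe uille, X. and Maurel, A. (2013). Another look at the identification at infinity of sample selection models. \emph{Econometric Theory} 29, 213--224.

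Gassiat, \'E., Le Corff, S. and Leh\'ericy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Ann. Statist.} 50, 303--323.

Hardy, G. H. (1933). A theorem concerning Fourier transforms. \emph{J. London Math. Soc.} 8, 227--231.

Hoyer, P. O., Shimizu, S., Kerminen, A. J. and Palviainen, M. (2008). Estimation of causal effects using linear non-Gaussian causal models with hidden variables. \emph{Internat. J. Approx. Reason.} 49, 362--378.

Janzing, D., Peters, J., Mooij, J. and Sch\"olkopf, B. (2009). Identifying confounders using additive noise models. \emph{Proceedings of UAI 2009}. arXiv:1205.2640.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). \emph{Characterization Problems in Mathematical Statistics}. Wiley, New York.

Kong, D., Yang, S. and Wang, L. (2022). Identifiability of causal effects with multiple causes and a binary outcome. \emph{Biometrika} 109, 265--272.

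Letac, G. and Weso\l owski, J. (2022). About an extension of the Matsumoto--Yor property. arXiv:2203.05404.

Lewbel, A., Schennach, S. M. and Zhang, L. (2024). Identification of a triangular two equation system without instruments. \emph{J. Bus. Econom. Statist.} 42, 14--25.

Li, C., Shen, X. and Pan, W. (2024). Nonlinear causal discovery with confounders. \emph{J. Amer. Statist. Assoc.} 119, 1205--1214.

Meister, A. (2007). Deconvolving compactly supported densities. \emph{Math. Methods Statist.} 16, 63--76.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.

Miao, W., Hu, W., Ogburn, E. L. and Zhou, X.-H. (2023). Identifying effects of multiple treatments in the presence of unmeasured confounding. \emph{J. Amer. Statist. Assoc.} 118, 1953--1967.

Newey, W. K. and Powell, J. L. (2003). Instrumental variable estimation of nonparametric models. \emph{Econometrica} 71, 1565--1578.

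Reiers\o l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica} 18, 375--389.

Salehkaleybar, S., Ghassami, A., Kiyavash, N. and Zhang, K. (2020). Learning linear non-Gaussian causal models in the presence of latent variables. \emph{J. Mach. Learn. Res.} 21(39), 1--24.

Schennach, S. M. and Hu, Y. (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. \emph{J. Amer. Statist. Assoc.} 108, 177--186.

Shuai, K., Luo, S., Zhang, Y., Xie, F. and He, Y. (2023). Identifiability and estimation of causal effects with non-Gaussianity and auxiliary covariates. arXiv:2304.14895.

Tramontano, D., Drton, M. and Etesami, J. (2024). Parameter identification in linear non-Gaussian causal models under general confounding. arXiv:2405.20856.

Wang, Y. and Blei, D. M. (2019). The blessings of multiple causes. \emph{J. Amer. Statist. Assoc.} 114, 1574--1596.

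Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48, 1981--2007.

\endgroup
\end{document}
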